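\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{palatino}

\newcounter{parnum}
\newcommand{\parbf}[1]{\medskip\paragraph{\textbf{\arabic{parnum}. #1}}\stepcounter{parnum}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Aperiodic tilings of covering manifolds without homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Marcinkowski and Nowak on aperiodic tiles for covering manifolds, which applies in particular to Grigorchuk groups of intermediate growth.
\end{abstract}

\maketitle

A set of tiles for a noncompact Riemannian manifold $X$ consists of finitely many compact pieces with decorated faces, together with an opposition function $o$ on the decorated faces. A tiling is a cover of $X$ by isometric copies of the tiles which meet face to face: each copy has one face for every other copy that it meets, and two faces that are put together are opposite. A tiling is (weakly) aperiodic if the isometries preserving it, decorations included, do not act cocompactly on $X$. A set of tiles is aperiodic if it admits a tiling and all its tilings are aperiodic.

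Consider a regular covering $\widetilde M\to M$ of a compact manifold, with infinite deck group $G$. For non-amenable $G$, Block and Weinberger \cite{bw} obtained aperiodic tiles for $\widetilde M$ from a vanishing theorem in uniformly finite homology. Marcinkowski and Nowak \cite{mn} passed to coefficients modulo $p$ and obtained such tiles, under a grid condition, whenever $p$ divides the index of no finite index subgroup of $G$. Their tiles are read off from a $1$-chain that bounds the fundamental class. The chain is built on a spanning tree, by pruning the finite branches, solving along an infinite ray, and repeating this in each of the trees that remain. Jeandel \cite[\S 3.2]{j} later proved the analogous statement for subshifts of finite type. His proof rests on Seward's theorem \cite{s} that $\mathbb Z$ acts translation-like on every infinite finitely generated group, and on a procedure for transferring subshifts along such actions.

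In this note we prove the theorem of \cite{mn} without homology, trees, rays or translation-like actions. The tiles are written down in advance: they are all the ways of putting small integers on the faces of a fundamental domain so that the total is $1$ modulo $p$. \emph{Any single face can be used to correct the total}, and every finite union of translates of the domain has a face on the outside. So every such union can be tiled, and by compactness so can $\widetilde M$.

\subsection*{Acknowledgments}
Decorating faces by a flow is an idea of \cite{bw}. The congruence imposed on the tiles, and the count that excludes periodic tilings, come from \cite{mn}; the step we replace is the proof that a tiling exists. Passing from finite regions to a whole tiling by compactness is classical, as in Wang's extension theorem (see \cite{gs}). On finite graphs, the equations \eqref{eq:good} below are known in proof complexity as Tseitin's equations \cite{t,bgip}, and it is a familiar fact there that on a connected graph all but one of them can be satisfied.

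\parbf{Labellings modulo $p$.}
Fix an integer $p\ge 1$. A \emph{label} is an integer $n$ with $|n|\le p/2$, so that every residue modulo $p$ is represented by a label. Let $G$ be an infinite group with a finite symmetric generating set $S$, where $1\notin S$. Let $\Gamma$ be the Cayley graph, in which $g$ is adjacent to $gs$ for $s\in S$. A \emph{labelling} assigns a label $\lambda(g,h)$ to each ordered pair of adjacent vertices, in such a way that $\lambda(h,g)=-\lambda(g,h)$. It is \emph{good at $g$} if
\begin{equation}\label{eq:good}
\sum_{s\in S}\lambda(g,gs)\equiv 1 \pmod p .
\end{equation}

\begin{lemma}\label{lemma:exists}
Some labelling is good at every vertex.
\end{lemma}

\begin{proof}
The labellings form a product of finite sets, in which each condition \eqref{eq:good} is closed. By compactness it suffices to find, for every finite $F\subset G$, a labelling that is good on $F$. We use induction on $|F|$, the case $F=\emptyset$ being trivial. If $F\neq\emptyset$, some $g\in F$ has a neighbour $h\notin F$, because $\Gamma$ is connected and infinite. Take a labelling that is good on $F\setminus\{g\}$ and reset the value $\lambda(g,h)=-\lambda(h,g)$ to make it good at $g$. The only other vertex affected is $h$, which is not in $F$.
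\end{proof}

\begin{remark}\normalfont
The right-hand side of \eqref{eq:good} could be any function of $g$. Thus the same lines also reprove the vanishing of $0$-dimensional coarse homology modulo $p$, on which \cite{mn} is based.
\end{remark}

\parbf{Construction of the tiles.}
Let $\widetilde M\to M$ be a connected regular covering of a compact Riemannian manifold, with infinite deck group $G$, and let $D$ be a Dirichlet domain. We call the translates $gD$ \emph{cells}. They are compact and pairwise distinct, and they form a locally finite cover of the connected space $\widetilde M$. Hence
\[
S=\{s\in G\setminus\{1\} : D\cap sD\neq\emptyset\}
\]
is a finite symmetric generating set, and $\Gamma$ is the adjacency graph of the cells. As in \cite{mn}, the faces of $D$ are the sets $W_s=D\cap sD$, indexed by $s\in S$.

Let $\mathcal T_p$ be the finite set of all tiles obtained from $D$ by writing a label $n_s$ on each face $W_s$ so that
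\[
\sum_{s\in S} n_s\equiv 1\pmod p,
\]
and put $o(W_s,n)=(W_{s^{-1}},-n)$. One may picture a positive label as a number of bumps and a negative one as a number of dents.

\parbf{The main theorem.}
The \emph{grid condition} of \cite{mn} asks that $D$ tile $\widetilde M$ in only one way. We use it in its weakest form: every tiling by copies of $D$ is carried to the tiling by cells by some isometry of $\widetilde M$.

In \cite{mn} the symmetries of a tiling are taken to be deck transformations. Under that convention the next lemma is immediate and may be skipped. We include it so that all isometries are covered.

\begin{lemma}\label{lemma:symmetries}
Let $K$ be a cocompact group of isometries of $\widetilde M$ that permutes the cells. Then $G$ has a finite index subgroup $H$, each element of which permutes the cells in the same way as some element of $K$.
\end{lemma}

\begin{proof}
The isometry group of a connected Riemannian manifold is a Lie group \cite{ms} and acts properly \cite[Ch.~I, \S4]{kn}. (If there is a boundary, apply this to the interior.) Suppose that isometries $k_i$ permute the cells and converge to $k$. For each cell $C$ the sequence $k_iC$ takes finitely many values, by local finiteness, and so equals $kC$ for large $i$. Thus the isometries that permute the cells form a closed subgroup $I$, acting continuously on the discrete set of cells. The stabilizer of $D$ in $I$ is then a compact Lie group. It has finitely many components, and its identity component fixes every cell.

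Consequently the group $L$ of permutations of the cells induced by $I$ has finite stabilizers. It contains $G$, so it is transitive. The image $\overline K\le L$ of $K$ has finitely many orbits by cocompactness, and therefore has finite index. Take $H=G\cap\overline K$.
\end{proof}

\begin{theorem}[Marcinkowski--Nowak]\label{theorem:main}
Let $\widetilde M$ be a regular covering of a compact Riemannian manifold, whose deck group $G$ is infinite and finitely generated and whose fundamental domain satisfies the grid condition. Suppose that an integer $p\ge1$ divides the index of no finite index subgroup of $G$. Then $\mathcal T_p$ is an aperiodic set of tiles for $\widetilde M$.
\end{theorem}

\begin{proof}
Take $\lambda$ from Lemma \ref{lemma:exists} and place on each cell $gD$ the $g$-translate of the tile with labels $n_s=\lambda(g,gs)$. Its face $W_s$ meets the face $W_{s^{-1}}$ of the piece on $gsD$, which has the label $\lambda(gs,g)=-n_s$. So this is a tiling.

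Now consider an arbitrary tiling by $\mathcal T_p$. By the grid condition we may assume that its pieces are the cells. Let $\lambda(g,h)$ denote the label that the piece $gD$ shows to its neighbour $hD$. The matching rule makes $\lambda$ a labelling, and it is good everywhere because each piece carries the labels of a tile, in some order.

Suppose that a cocompact group of isometries preserves the tiling. By Lemma \ref{lemma:symmetries}, $\lambda$ is invariant under a finite index subgroup $H\le G$. Then $\lambda(g,gs)$ depends only on the pair $(Hg,s)$, and \eqref{eq:good} gives
\[
\Sigma:=\sum_{Hg\in H\backslash G}\ \sum_{s\in S}\lambda(g,gs)\equiv [G:H]\pmod p .
\]
The involution $(Hg,s)\mapsto(Hgs,s^{-1})$ changes the sign of every term, so the integer $\Sigma$ is $0$. Hence $p$ divides $[G:H]$, contrary to the hypothesis.
\end{proof}

For the coverings considered in \cite{mn} the tiles now have a simple description, and no face needs more than one bump or dent.

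\begin{example}\normalfont
A Grigorchuk $2$-group \cite{g} has only powers of $2$ as finite indices, so we may take $p=3$. The labels are $-1,0,1$, and $\mathcal T_3$ is a list of $3^{|S|-1}$ tiles.

Lemma \ref{lemma:exists} and the computation of $\Sigma$ apply to any Cayley graph, so they also give Jeandel's version of the theorem. For instance, the first Grigorchuk group is generated by three involutions. The nine permutations of
\[
(1,0,0),\qquad (1,1,-1),\qquad (-1,-1,0)
\]
form a weakly aperiodic set of Wang tiles for its trivalent Cayley graph, where $n$ matches $-n$.
\end{example}

\begin{example}\normalfont
The second example of \cite{mn} is a virtually torsion-free group of intermediate growth whose finite quotients are $3$-groups. Here we may take $p=2$. The set $\mathcal T_2$ consists of the copies of $D$ in which an odd number of faces carry a bump or a dent and the remaining faces are flat.
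\end{example}

\end{document}
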